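\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cInd}{\mathrm{c}\text{-}\Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The unicity of types for tame inertial parameters}
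\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary reductive $p$-adic group over a field with residue field of order $q$. We show that if a positive-depth irreducible representation of a maximal compact subgroup occurs in one depth-zero irreducible representation of $G$, then it occurs in depth-zero representations with at least $q/2$ different inertial parameters. This bound is optimal for every odd $q$ and for $q=2$. For $q\geq3$ we deduce a classification of the representations of maximal compact subgroups which determine a tame inertial parameter, and we show that this classification fails for $q=2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$, whose residue field has $q$ elements. Each point $x$ of the building of $G$ determines a parahoric subgroup $G_x$, with pro-unipotent radical $G_x^+$. An irreducible smooth complex representation $\pi$ of $G$ has \emph{depth zero} if $\pi^{G_x^+}\neq0$ for some $x$. Deligne--Lusztig theory for the finite group $G_x/G_x^+$ then attaches to $\pi$ an \emph{inertial parameter}, which plays the role of the restriction to inertia of its Langlands parameter \cite{Lan,CDT}. This invariant is constant on Bernstein components, but it does not separate them. For instance, all unipotent representations have the same inertial parameter.

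An irreducible representation of a compact open subgroup is \emph{typical} for a Bernstein component if it occurs in no irreducible representation outside that component. The problem of the \emph{unicity of types}, which goes back to Henniart \cite{Hen} and Pa\v{s}k\={u}nas \cite{Pas}, is to find all typical representations of maximal compact subgroups. Latham \cite{Lat} solved it for depth-zero supercuspidal components: up to conjugacy, the only example is the type constructed by Moy--Prasad and Morris. Non-cuspidal components of depth zero were treated by Nadimpalli \cite{Nad} for $\GL_n$, and by Mondal and Nadimpalli \cite{MN} for split classical groups, assuming that $q>5$ and that the compact subgroups involved are hyperspecial. For results which include positive depth we refer to \cite{AG,LN,Yam}, and for the relation with inertial parameters to \cite{Lat,Lat2}.

Theorems of this kind say that an unwanted representation occurs in at least \emph{two} Bernstein components. They leave two questions open. The first, raised in the introduction to \cite{MN}, is which representations are typical for a finite set of components. The second is whether an unwanted representation might still determine the inertial parameter, which is all that an inertial Langlands correspondence asks of it. Our main result bears on both, with no hypothesis on $G$ or $F$.

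\begin{theorem2}[The gap theorem]
Let $J$ be a compact open subgroup of $G$ fixing a point $y$ of the building, and let $\tau$ be an irreducible representation of $J$ which is non-trivial on $J\cap G_y^+$. If $\tau$ occurs in some depth-zero irreducible representation of $G$, then the depth-zero irreducible representations containing $\tau$ have at least $q/2$ distinct inertial parameters.

For every odd $q$, and for $q=2$, there are examples with $J$ maximal compact in which the number of parameters is exactly $\lceil q/2\rceil$.
\end{theorem2}

An irreducible representation of a maximal compact subgroup fixing $y$ which is trivial on $G_y^+$ sees exactly one parameter. So, on maximal compact subgroups, no number strictly between $1$ and $q/2$ can occur. In particular, the second question has the following answer.

\begin{theorem2}[The unicity of types for tame inertial parameters]
Suppose that $q\geq3$. Let $\phi$ be an inertial parameter and $K$ a maximal compact subgroup of $G$, fixing a point $y$. An irreducible representation $\tau$ of $K$ occurs only in depth-zero irreducible representations of parameter $\phi$ if and only if $\tau$ is trivial on $G_y^+$ and the constituents of $\tau|_{G_y}$ lie in Lusztig series which map to $\phi$. For $q=2$ this is false for the unramified group $\SU_3$.
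\end{theorem2}

A short supplementary argument shows that $\tau$ as in the gap theorem meets at least two Bernstein components even when $q=2$. The main theorem of \cite{Lat} is therefore recovered for all $q$; see Corollary \ref{cor:bernstein}.

The proof begins by moving to the point $x$ closest to $y$ at which $\tau$ has depth-zero vectors. The direction from $x$ to $y$ defines a parabolic subgroup $P$ of $G_x/G_x^+$, as in \cite{Lat,LN}, and our choice of $x$ produces a representation $\rho$ of $P$ which is non-trivial on the unipotent radical. We must then count the Lusztig series met by the representation induced from $\rho$. The count has to be made modulo the Weyl group of $G$, which may be far larger than that of $G_x/G_x^+$. This is the main technical result, Theorem \ref{thm:finite}. We reduce it to the case in which $\rho$ is cuspidal on a Levi factor, and show that this happens only in types $A_1$, ${}^2A_2$, $C_2$ and $G_2$. In those types we separate the parameters by invariant functions of small degree.

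Some of the devices used are borrowed. The use of the open Bruhat cell comes from \cite{Pas}; see also \cite[\S4]{MN}. The wall-crossing in Lemma \ref{lem:reduction} is in the spirit of \cite{HL}. The study of a representation through the orbits of a Levi factor on characters of unipotent subgroups is familiar from \cite{LS}.

\section{Notation}

We write $k$ for the residue field of $F$, $p$ for its characteristic and $\bar k$ for an algebraic closure of $k$. We fix a connected reductive $F$-group $\mathbf G$ and put $G=\mathbf G(F)$. All representations are smooth and complex. If $\chi$ is a one-dimensional character of a subgroup $A$, then $\rho_\chi$ is the $\chi$-eigenspace of a representation $\rho$, and $\rho^A$ is the space of $A$-fixed vectors.

By a representation of an algebraic group over a finite field we mean a representation of its group of rational points, and we use the same letter for both groups. Parabolic and Levi subgroups are always rational. A representation of a finite reductive group, irreducible or not, is \emph{cuspidal} if no non-zero vector is fixed by the unipotent radical of a proper parabolic subgroup.

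\section{Some facts about the building}

Let $\BB(G)$ be the reduced building of $G$, with an invariant metric. Its closed balls are compact, and every compact subgroup of $G$ fixes a point. For $x\in\BB(G)$, the quotient $G_x/G_x^+$ is the group of points of a connected reductive $k$-group $\sG_x$. The groups $G_x$ and $G_x^+$ depend only on the facet of $x$, and are normal in the stabilizer of $x$. In particular, a maximal compact subgroup which fixes $x$ contains $G_x$. Write $x\leq z$ if $x$ lies in the closure of the facet of $z$.

\begin{proposition}[\cite{BT}]\label{prop:BT}
If $x\leq z$, then $G_x^+\subset G_z^+\subset G_z\subset G_x$, and $G_z$ is the stabilizer of $z$ in $G_x$. The images of $G_z$ and $G_z^+$ in $\sG_x$ are a parabolic subgroup and its unipotent radical, and the Levi quotient is $\sG_z$. Every parabolic subgroup of $\sG_x$ arises in this way.
\end{proposition}

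\begin{lemma}\label{lem:geodesic}
If $z$ lies on the geodesic $[x,y]$ and $x\leq z$, then $G_z^+=(G_z^+\cap G_y^+)G_x^+$.
\end{lemma}

\begin{proof}
Choose an apartment containing $x$ and $y$. Then $G_z^+/G_x^+$ is generated by the images of the affine root groups $U_\psi$ with $\psi(x)=0<\psi(z)$. For these we have $\psi(y)>0$, so $U_\psi\subset G_y^+$.
\end{proof}

\section{Depth-zero types and inertial parameters}

\subsection{Parameters for finite groups}

Let $\sG$ be a connected reductive $k$-group with maximal torus $T$. Put $Y=X_*(T)$ and $T^*=\Hom(Y,\bar k^\times)$, so that $T^*$ is a maximal torus of the dual group. We fix the usual identifications between groups of roots of unity. The geometric Lusztig series of an irreducible representation $\sigma$ of $\sG$ is then labelled by an orbit of the Weyl group in $T^*$, which we call the \emph{parameter} of $\sigma$. We use the following standard properties; see \cite{DL}, \cite[Chapters 13, 14]{DM} and \cite[\S11]{Bon}.

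\begin{enumerate}[(P1)]
\item The constituents of a Harish-Chandra restriction of $\sigma$ have parameters contained in that of $\sigma$.
\item Let $f:\sG'\to\sG$ have as kernel a central torus (possibly trivial), and let its image contain the derived group. Then every constituent of $\sigma\circ f$ has as its parameter the image of that of $\sigma$ under the dual map.
\item Suppose that the centre $Z$ of $\sG$ is connected. Then the central character of $\sigma$ corresponds to the image of its parameter in the dual torus of $Z$. Also, a Gelfand--Graev representation has a constituent in every series.
\end{enumerate}

We write $r(\sigma)$ for the semisimple $k$-rank of the Levi subgroup which carries the cuspidal support of $\sigma$.

\subsection{Parameters for $p$-adic groups}

Let $\mathbf S$ be a maximal $F^{\mathrm{ur}}$-split torus of $\mathbf G$ which is defined over $F$ and contains a maximal $F$-split torus. Let $W_G$ be its Weyl group over $F^{\mathrm{ur}}$. This is a finite reflection group acting on $X_*(\mathbf S)$.

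\begin{definition}
An \emph{inertial parameter} for $G$ is a $W_G$-orbit in $\Hom(X_*(\mathbf S),\bar k^\times)$.
\end{definition}

Any two choices of $\mathbf S$ are conjugate over $F^{\mathrm{ur}}$, so the set of inertial parameters does not depend on $\mathbf S$. If $x$ lies in the apartment of $\mathbf S$, then $\mathbf S$ reduces to a maximal torus of $\sG_x$ with the same cocharacter lattice, and the Weyl group of $\sG_x$ is a subgroup of $W_G$. The parameter of an irreducible representation $\sigma$ of $\sG_x$ therefore lies in a unique inertial parameter $\phi(x,\sigma)$. Two choices of $\mathbf S$ whose apartments contain $x$ are conjugate under the parahoric subgroup at $x$ over $F^{\mathrm{ur}}$. Hence $\phi(x,\sigma)$ is well defined, and is unchanged by $G$-conjugation.

When $\sigma$ is cuspidal, $(G_x,\sigma)$ is called an \emph{unrefined depth-zero type}.

\begin{theorem}[\cite{MP1,MP2,Mor}]\label{thm:MP}
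Suppose that two unrefined depth-zero types occur in the same irreducible representation of $G$. Then, after conjugating one of them, their facets span the same affine subspace of an apartment, and the two representations correspond under the canonical isomorphism of reductive quotients. If one irreducible representation in a Bernstein component contains a given unrefined depth-zero type, then all do.
\end{theorem}

Let $\pi$ be irreducible of depth zero, and let $\sigma$ be a constituent of $\pi^{G_x^+}$. By Proposition \ref{prop:BT} and (P1), $\pi$ contains an unrefined depth-zero type $(G_z,\sigma')$ with $\phi(z,\sigma')=\phi(x,\sigma)$ and $r(\sigma')=r(\sigma)$. By Theorem \ref{thm:MP},
\[\phi(\pi)=\phi(x,\sigma)\qquad\text{and}\qquad r(\pi)=r(\sigma)\]
are independent of $(x,\sigma)$, and depend only on the Bernstein component of $\pi$. We call $\phi(\pi)$ the inertial parameter of $\pi$.

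When $\mathbf G$ splits over $F^{\mathrm{ur}}$, this is the conjugacy class of homomorphisms from tame inertia to the dual group which Lanard \cite{Lan} attaches to $\pi$. See \cite{CDT} for ramified groups, and \cite{Lan,Fu} for comparisons with local Langlands correspondences. We shall not use any such comparison.

\section{The gap on the level of finite groups}

This section is devoted to our main technical result.

\begin{theorem}\label{thm:finite}
Let $\sG$ be a connected reductive $k$-group, and let $W\subset\GL(Y)$ be a finite reflection group containing the Weyl group of $\sG$. Let $P=LU$ be a parabolic subgroup of $\sG$, and $\rho$ an irreducible representation of $P$ which is non-trivial on the unipotent radical $U$. Then the parameters of the constituents of $\Ind_P^{\sG}\rho$ meet at least $q/2$ orbits of $W$ in $T^*$.
\end{theorem}

There is nothing to prove if $q=2$, so we assume that $q\geq3$. It suffices to find more than $(q-1)/2$ orbits. Note that $\rho^U=0$, since $U$ is normal in $P$.

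\subsection{Reduction to a minimal case}

We may assume that $T\subset L$, and that $T$ contains a maximal split torus $T_{\mathrm s}$ of the derived group of $\sG$. Let $MN$ be a parabolic subgroup with Levi factor $M\supset T$. Then $P\cap M$ is a parabolic subgroup of $M$ with unipotent radical $U\cap M$. Considering the functions supported on $PMN$ gives
\begin{equation}\label{eq:mackey}
\Ind_{P\cap M}^M\bigl(\rho^{P\cap N}\bigr)\subset\bigl(\Ind_P^{\sG}\rho\bigr)^N.
\end{equation}
If $MN$ is opposite to $P$, the left side is $\rho|_L$. So, by (P1), \emph{the parameter of each constituent of $\rho|_L$ is contained in that of a constituent of $\Ind_P^{\sG}\rho$}.

Suppose that $U\cap M$ acts non-trivially on $\rho^{P\cap N}$ for some $MN\neq\sG$. Then \eqref{eq:mackey} and (P1) reduce Theorem \ref{thm:finite} to the same statement for $M$, with the same group $W$. By induction on $\dim\sG$, we may therefore assume the hypothesis of the next lemma.

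\begin{lemma}\label{lem:reduction}
Suppose that $U\cap M$ acts trivially on $\rho^{P\cap N}$ for every proper parabolic subgroup $MN$ with $M\supset T$. Then $P$ is maximal and $\rho|_L$ is cuspidal.
\end{lemma}

\begin{proof}
Each $\mu\in X_*(T_{\mathrm s})\otimes\mathbb R$ defines a parabolic subgroup $M(\mu)N(\mu)$, which is proper if $\mu\neq0$. Let $\lambda$ define $P$. If the conclusion fails, there is a $\mu$, linearly independent of $\lambda$, with $\rho^{L\cap N(\mu)}\neq0$. (If $P$ is not maximal, take $\mu$ central in $L$.) For $t\in\mathbb R$, let $M_tN_t$ be the proper parabolic subgroup defined by $\mu+t\lambda$.

The group $P\cap N_t$ is generated by the relative root groups $U_a$ with $\langle a,\lambda\rangle\geq0$ and $\langle a,\mu+t\lambda\rangle>0$. It equals $L\cap N(\mu)$ for $t\ll0$, and contains $U$ for $t\gg0$. It changes at finitely many values of $t$, and just beyond such a value it becomes $(P\cap N_t)(U\cap M_t)$. By hypothesis, its space of fixed vectors never changes. Hence $\rho^U\neq0$, a contradiction.
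\end{proof}

\subsection{Representations which are cuspidal on a Levi factor}

\begin{proposition}\label{prop:class}
Let $Q\geq3$ be a power of $p$, and let $H$ be a simply connected, absolutely almost simple $\FF_Q$-group of $\FF_Q$-rank at least $2$. Let $P=LU$ be a maximal parabolic subgroup of $H$, and let $\rho$ be an irreducible representation of $P$ which is non-trivial on $U$ and cuspidal on $L$.
\begin{enumerate}[(i)]
\item The group $H$ is $\Sp_4$ or $G_2$, so the derived group $L'$ of $L$ is $\SL_2$. If $H=\Sp_4$ and $p$ is odd, then $P$ is the stabilizer of a line.
\item Let $\gamma$ be the root of $U$ orthogonal to the roots of $L$. There is a non-trivial character $\psi$ of $U_\gamma$ such that $\rho_\psi$ contains a $\GL_2(\FF_Q)$-conjugate of every irreducible cuspidal representation of $L'$.
\end{enumerate}
\end{proposition}

We shall exploit cuspidality in the following form.

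\begin{lemma}\label{lem:free}
Let $N$ be the unipotent radical of a proper parabolic subgroup of $L$. Let $A\subset U$ be normalized by $N$, and let $\chi$ be a one-dimensional character of $A$ with $\rho_\chi\neq0$. Then the stabilizer of $\chi$ in $N$ fixes no non-zero vector of $\rho_\chi$. In particular, this stabilizer is non-trivial.
\end{lemma}

\begin{proof}
If $v$ were such a vector, then $\sum_{n\in N}nv$ would be fixed by $N$ and have a non-zero component in $\rho_\chi$.
\end{proof}

Fix a rational Borel subgroup contained in $P$, and a rational maximal torus of it contained in $L$. Roots are absolute roots unless we say otherwise, and $\Phi_L$ is the root system of $L$. The \emph{level} of a root is the sum of its coefficients at the simple roots outside $\Phi_L$. Let $U_i$ be the product of the root groups of level at least $i$, and fix the largest $i\geq1$ for which $\rho$ is non-trivial on $U_i$. Then $V=U_i/U_{i+1}$ is an algebraic $L$-module over $\FF_Q$. It has a basis of root vectors $v_\delta$, on which $L$ acts as in the Lie algebra \cite{ABS}.

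Call $p$ \emph{special} if $p=2$ and $H$ has type $B$, $C$ or $F$, or if $p=3$ and $H=G_2$. In that case the short root vectors span a submodule of $V$.

\begin{lemma}\label{lem:orth}
Over $\bar k$, the module $V$ has a one-dimensional composition factor. Its weight $\gamma$ is orthogonal to $\Phi_L$, and it may be chosen so that $\rho$ is non-trivial on $U_\gamma$ if $H$ is split.
\end{lemma}

\begin{proof}
Let $V_1$ be minimal among the rational submodules of $V$ on whose points $\rho$ is non-trivial, and let $\bar V$ be a simple rational quotient of $V_1$. By minimality, $V_1(\FF_Q)$ acts on $\rho$ through $\bar V(\FF_Q)$. Over $\bar k$, the module $\bar V$ is a direct sum of simple modules permuted transitively by Frobenius. Let $\Gamma$ be the set of their highest weights. We show that $\Gamma$ is orthogonal to $\Phi_L$, which proves the lemma.

The coefficients of each $\gamma\in\Gamma$ at the fundamental weights of $L'$ are at most $2$, or at most $3$ if $H=G_2$. They are thus less than $Q$, except when $H=G_2$, $Q=3$ and $\bar V$ is a Frobenius twist of the natural module of $\SL_2$. In every case each summand is irreducible under $L(\FF_Q)$, by Steinberg's restriction theorem \cite[\S13]{St}.

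Fix a non-trivial character of $\FF_Q$, so that characters of $\bar V(\FF_Q)$ correspond to rational linear forms on $\bar V$. Some form $\xi\neq0$ occurs in $\rho$. After conjugating it by $L(\FF_Q)$, we have $\xi(v_\gamma)\neq0$ for one $\gamma\in\Gamma$, and hence for all.

Let $N$ be generated by the $U_\beta$ with $\beta\in\Phi_L$ and $\langle\gamma,\beta^\vee\rangle>0$ for some $\gamma\in\Gamma$. This is the unipotent radical of a rational parabolic subgroup of $L$, and we must show that $N=1$. By Lemma \ref{lem:free}, applied to the preimage of $V_1$ in $U_i$, it is enough to show that $\xi$ has trivial stabilizer in $N$.

We define integers $e(\beta)$ for the roots $\beta$ of $N$. If no positive value $\langle\gamma,\beta^\vee\rangle$ is divisible by $p$, put $e(\beta)=1$ for all $\beta$. Otherwise $p$ is special and $\Gamma$ consists of one long root, so that all weights of $\bar V$ are long. In this case put $e(\beta)=1$ for long $\beta$ and $e(\beta)=p$ for short $\beta$. In both cases $U_\beta$ shifts the weights of $\bar V$ by multiples of $e(\beta)\beta$. Moreover, if $\langle\gamma,\beta^\vee\rangle>0$, then the representation theory of $\SL_2$ shows that $\gamma-e(\beta)\beta$ is a weight of the summand containing $v_\gamma$, and that
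\[u_\beta(x)v_{\gamma-e(\beta)\beta}=v_{\gamma-e(\beta)\beta}+c\,x^{e(\beta)}v_\gamma\qquad\text{with }c\neq0.\]

Now let $n=\prod u_\beta(x_\beta)\neq1$. Among the roots with $x_\beta\neq0$, choose one which minimizes the height of $e(\beta)\beta$. Choose $\gamma\in\Gamma$ with $\langle\gamma,\beta^\vee\rangle>0$, and put $v=v_{\gamma-e(\beta)\beta}$. Since $\gamma$ is the only weight of maximal height in its summand, all other factors of $n$ fix both $v$ and $v_\gamma$. Hence $\xi(nv)-\xi(v)=c\,x_\beta^{e(\beta)}\xi(v_\gamma)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
If $p$ is special, the exceptional isogeny from $H$ to the simply connected group of dual type is bijective on rational points, and exchanges long and short root groups \cite[\S10]{St}. The proposition is unaffected by this. So for special $p$ we may assume that no short root is orthogonal to $\Phi_L$ if $p=2$, and that no long root is if $p=3$.

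Let $\gamma$ be as in Lemma \ref{lem:orth}. We claim that one of the following holds.
\begin{enumerate}[(I)]
\item The root $\gamma$ is the highest root, $V=U_\gamma$, and $(H,p)\neq(G_2,3)$.
\item The group $H$ is $G_2$ or ${}^3D_4$, the system $\Phi_L$ consists of one pair of long roots, and $i=2$.
\end{enumerate}

Suppose first that only one simple root lies outside $\Phi_L$. Then $\gamma$ is dominant, so it is the highest root or the highest short root. The first case gives (I). The second gives (II) if $H=G_2$. In types $B$, $C$ and $F$ the second case forces $p$ to be odd, and $V$ is then the natural module of an odd orthogonal group of dimension at least $3$. This module is irreducible, contrary to Lemma \ref{lem:orth}.

Otherwise $H$ is not split, and $\Phi_L$ is one of
\[A_{j-1}\times A_{n-2j}\times A_{j-1}\subset A_n,\quad A_{n-2}\subset D_n,\quad A_1\subset D_4,\quad D_4\subset E_6,\quad A_1\times A_2\times A_1\subset E_6,\]
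with $n\geq3$ in the first case and $n\geq4$ in the second. A positive root orthogonal to $\Phi_L$ exists only in the first case with $j=1$, where it is the highest root, and in the third case, where it has level $2$. This proves the claim.

In (I), $H$ cannot be split of type $A$, because $P$ is maximal. The following four cases are therefore exhaustive.

\smallskip
\emph{Case 1: (I) holds, and $H$ has absolute type $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_n$ or $G_2$, or type $F_4$ with $p$ odd.}
The unique simple root $\alpha\notin\Phi_L$ is long, and so is $\delta=\gamma-\alpha$. Both are fixed by Frobenius. Since $[U_\alpha,U_\delta]=U_\gamma$, the representation $\rho$ is non-trivial on $U_\delta$. Let $\Psi$ be the set of $\beta\in\Phi_L$ with $\langle\beta,\delta^\vee\rangle=1$; in type $B_n$, keep only the first simple root, which spans a factor $A_1$ of $\Phi_L$. Then $N=\prod_{\beta\in\Psi}U_\beta$ is the unipotent radical of a proper parabolic subgroup of $L$.

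Put $A=U_\delta\prod_{\beta\in\Psi}U_{\delta-\beta}$. The only root whose pairing with $\delta^\vee$ exceeds $1$ is $\delta$. So $A$ is abelian and normalized by $N$, and the commutator is a bilinear pairing $N\times A/U_\delta\to U_\delta$. Its matrix is diagonal with entries $\pm\langle\delta,\beta^\vee\rangle$, and these are prime to $p$. Hence every character of $A$ which is non-trivial on $U_\delta$ has trivial stabilizer in $N$. This contradicts Lemma \ref{lem:free}.

\smallskip
\emph{Case 2: (II) holds and $H={}^3D_4$.}
Let $a$ and $b$ be the short and long simple relative roots, so that $U_b$ is the unipotent radical of a Borel subgroup of $L$. Modulo $U_3$, the group $U_bU_{a+b}U_{2a+b}$ is abelian and normalized by $U_a$. With suitable coordinates,
\[u_a(x)u_b(t)u_a(x)^{-1}\equiv u_b(t)\,u_{a+b}(tx)\,u_{2a+b}(tx^{Q+Q^2})\qquad(x\in\FF_{Q^3},\ t\in\FF_Q).\]
Take a character of this abelian group which occurs in $\rho$ and is non-trivial on $U_{2a+b}$. Its conjugate by $u_a(x)$ is trivial on $U_b$ exactly when
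\[c_0+\Tr(c_1x)+\Tr(c_2x^{Q+Q^2})=0,\]
for certain $c_0\in\FF_Q$ and $c_1,c_2\in\FF_{Q^3}$ with $c_2\neq0$. The quadratic part defines a smooth conic over $\FF_Q$, so it contains a hyperbolic plane. On that plane the equation reads $XX'+\text{(affine terms)}=0$, which has a solution. Thus $\rho^{U_b}\neq0$, a contradiction.

\smallskip
\emph{Case 3: (I) holds with $H=\SU_{n+2}$, $n\geq2$; or $p$ is odd, and either (I) holds with $H=\Sp_{2n+2}$ or (II) holds with $H=G_2$.}
Put $n=1$ if $H=G_2$. Then $U/U_3$ is a Heisenberg group with centre $U_\gamma$, on which $L'=\SU_n$ or $\Sp_{2n}$ acts in the standard way. Let $\psi\neq1$ be a character of $U_\gamma$ occurring in $\rho$. As a representation of $L'$, we have $\rho_\psi=\omega\otimes\sigma$, where $\omega$ is the Weil representation \cite{Ger} and $\sigma\neq0$.

Let $N\subset L'$ be the unipotent radical of the stabilizer of an isotropic line, and let $Z\simeq\FF_Q$ be its subgroup of transvections. For each non-trivial character of $Z$ there is exactly one irreducible representation of $N$ with that central character. We have $\omega^N\neq0$. In the unitary case every non-trivial character of $Z$ occurs in $\omega$; in the symplectic case those which occur form one orbit under $(\FF_Q^\times)^2$. These facts follow from the mixed model in the symplectic case. In the unitary case they follow from the formula $\operatorname{tr}\omega(g)=(-1)^n(-Q)^{\dim\ker(g-1)}$, which holds for all $p$ \cite[\S4]{Ger}.

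Since $(\omega\otimes\sigma)^N=0$, we conclude that $\sigma^N=0$, and that no non-trivial character of $Z$ in $\sigma$ is inverse to one in $\omega$. In the unitary case $\sigma$ is then trivial on all transvections. These generate $L'$ because $Q\geq3$, contradicting $\sigma^N=0$.

In the symplectic case, the non-trivial characters of $Z$ in $\sigma$ lie in one orbit under squares. Suppose that $n\geq2$. Let $X$ be a Lagrangian containing the line $\langle e\rangle$ which defines $N$, and let $A$ be the unipotent radical of its stabilizer in $L'$. The characters of $A$ are the quadratic forms $f$ on $X$, and $f(v)$ gives the restriction to the transvections along $v$. If $f$ occurs in $\sigma$, then its non-zero values lie in one square class, so $f$ has rank at most $1$. In particular $f$ has a non-trivial zero, and after conjugation we see that $\sigma^Z\neq0$. Each $f$ occurring in $\sigma^Z$ has $f(e)=0$, so it has $e$ in its radical. This means that $A\cap N$ acts trivially on $\sigma^Z$. The groups $A\cap N$ generate $N$ as $X$ varies, so $\sigma^N\neq0$, a contradiction.

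Hence $n=1$, and (i) holds. The representation $\sigma$ of $\SL_2(\FF_Q)$ is cuspidal and involves only one orbit of characters of $N$. So it contains a cuspidal representation $\sigma_0$ of dimension $(Q-1)/2$. On the non-central elements of the non-split torus, both $\omega$ and $\sigma_0$ have trace equal to minus the quadratic character. Therefore $\kappa=\omega\otimes\sigma_0\subset\rho_\psi$ has the following property:
\begin{equation}\label{eq:kappa}
\parbox{0.8\textwidth}{$\kappa$ is cuspidal of dimension $Q(Q-1)/2$, and has trace $1$ at every non-central element of the non-split torus of $\SL_2(\FF_Q)$.}
\end{equation}

\smallskip
\emph{Case 4: $p=2$, and either (I) holds with $H=\Sp_{2n+2}$ or $F_4$, or (II) holds with $H=G_2$.}
Put $n=3$ for $F_4$ and $n=1$ for $G_2$, so that $L'=\Sp_{2n}$. Let $A\subset U/U_3$ be generated by $U_\gamma$ and the short root groups of level $1$. As a group with an action of $\Sp_{2n}(\FF_Q)\simeq\mathrm{SO}_{2n+1}(\FF_Q)$, it is the natural orthogonal module, with radical $U_\gamma$. For $\Sp_{2n+2}$ and $F_4$ one sees this by applying the exceptional isogeny. For $G_2$, the commutator relations in $L'\ltimes U/U_3$ are the same as for $\Sp_4$.

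Let $\chi$ be a character of $A$ occurring in $\rho$, with $\psi=\chi|_{U_\gamma}\neq1$. It corresponds to a linear form whose kernel is complementary to the radical. Its stabilizer in $L'$ is therefore the orthogonal group $\mathrm O(f)$ of a quadratic form $f$ which polarizes to the symplectic form. For a vector $e\neq0$, let $N_e\subset L'$ be the unipotent radical of the stabilizer of $\langle e\rangle$.

If $f(e)\neq0$, then $N_e\cap\mathrm O(f)$ has order $2$ and is generated by the reflection in $e$. By Lemma \ref{lem:free}, every reflection acts on $\rho_\chi$ as $-1$. As $Q\geq4$, the reflections generate $\mathrm O(f)$ \cite[Chapter 11]{Tay}. So $\mathrm O(f)$ acts on $\rho_\chi$ through the sign character $\varepsilon$ given by the Dickson invariant.

If $f(e)=0$, then $N_e\cap\mathrm O(f)$ consists of Siegel transformations, and $\varepsilon$ is trivial on it. Lemma \ref{lem:free} excludes this. Hence $f$ is anisotropic, so $n=1$ and (i) holds. Now $\mathrm O(f)$ is the normalizer of a non-split torus, and $\kappa=\Ind_{\mathrm O(f)}^{L'}\varepsilon\subset\rho_\psi$ satisfies \eqref{eq:kappa}.

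\smallskip
It remains to deduce (ii) from \eqref{eq:kappa}. The $\GL_2(\FF_Q)$-orbits of irreducible cuspidal representations of $\SL_2(\FF_Q)$ correspond to the sets $\Theta=\{\theta,\theta^{-1}\}$ of non-trivial characters of the non-split torus. A representation attached to $\Theta$ has dimension $|\Theta|(Q-1)/2$, and has trace $-\sum_{\theta\in\Theta}\theta$ on the non-central elements of that torus.

Let $n(\theta)$ be the number of constituents of $\kappa$ attached to $\{\theta,\theta^{-1}\}$, counted with multiplicity, and put $n(1)=1$. By \eqref{eq:kappa}, we have $\sum_\theta n(\theta)=Q+1$, and $\sum_\theta n(\theta)\theta$ vanishes off the centre. The latter fact shows that $n(\theta)$ depends only on $\theta(-1)$. The former, together with $n(1)=1$, then gives $n(\theta)=1$ for all $\theta$.
\end{proof}

\subsection{Invariant functions}

We return to Theorem \ref{thm:finite}, where now $P$ is maximal and $\rho|_L$ is cuspidal. Let $\sG_1$ be the almost $k$-simple normal subgroup of $\sG$ containing $U$. Its simply connected cover is $\Res_{\FF_Q/k}H$, where $Q=q^d$ and $H$ is absolutely almost simple. Pull $\rho$ back to the corresponding parabolic subgroup of $H$. Proposition \ref{prop:class} shows that $H$ is one of
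\[\SL_2,\qquad\SU_3,\qquad\Sp_4,\qquad G_2.\]
Let $\tilde H$ be $\GL_2$, $\mathrm U_3$, $\GSp_4$ or $G_2$ respectively, and put $\tilde\sG=\Res_{\FF_Q/k}\tilde H$.

We first separate $\sG_1$ from the rest of $\sG$. Let $\sG'$ be the fibre product of $\sG$ and $\tilde\sG$ over the adjoint group of $\sG_1$. Then $\sG'\to\sG$ is surjective, with kernel a central torus. The group $\Res_{\FF_Q/k}H$ embeds in $\sG'$ as a normal subgroup, with quotient $\sG_2$ say. The map $\sG'\to\tilde\sG\times\sG_2$ is an embedding whose image contains the derived group.

Let $P'\subset\sG'$ and $\tilde P=\tilde LU\subset\tilde\sG$ be the parabolic subgroups corresponding to $P$. Inflate $\rho$ to $P'$, and choose an irreducible constituent $\tilde\rho\boxtimes\sigma_2$ of $\Ind_{P'}^{\tilde P\times\sG_2}\rho$. Its restriction to $P'$ is a sum of conjugates of $\rho$, so $\tilde\rho$ is non-trivial on $U$ and cuspidal on $\tilde L$. Call an element of the dual torus of $\tilde\sG$ \emph{relevant} if it belongs to the parameter of a constituent $\tilde\sigma$ of $\Ind_{\tilde P}^{\tilde\sG}\tilde\rho$. For such a constituent, the restriction of $\tilde\sigma\boxtimes\sigma_2$ to $\sG'$ shares a constituent with the inflation of $\Ind_P^{\sG}\rho$, by transitivity of induction.

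Let $D$ be the intersection of the dual torus of $\tilde\sG$ with the derived group of the dual group. Its character group is the coweight lattice of $\sG_1$. All the $\tilde\sigma$ have the same central character $\zeta$, so by (P3) the relevant elements lie in one coset $\Sigma$ of $D$. Fix $s_2$ in the parameter of $\sigma_2$. For $s\in\Sigma$, let $j(s)$ be the image of $(s,s_2)$ in the dual torus of $\sG'$, which contains $T^*$. By (P2), if $s$ is relevant, then $j(s)$ belongs to the parameter of a constituent of $\Ind_P^{\sG}\rho$. Since $D$ maps into $T^*$, we obtain a map $j:\Sigma\to T^*$. It is equivariant for the Weyl group of $\sG_1$, and
\[j(sz)(\mu)=j(s)(\mu)\,\bar\mu(z)\qquad(s\in\Sigma,\ z\in D,\ \mu\in Y),\]
where $\bar\mu$ is the image of $\mu$ in the coweight lattice. Our task is to count the $W$-orbits of the $j(s)$ with $s$ relevant.

For a coroot $\lambda$ of $\sG_1$, define
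\[C_\lambda(s)=\sum_{\mu\in W\lambda}j(s)(\mu)\in\bar k\qquad(s\in\Sigma).\]
This depends only on the $W$-orbit of $j(s)$. Give $Y\otimes\mathbb R$ a $W$-invariant inner product. Then $\mu\mapsto\bar\mu$ is the orthogonal projection to the span of the coroots of $\sG_1$, and the $d$ absolutely simple factors span mutually orthogonal subspaces. For $\mu\in W\lambda$ we have $|\bar\mu|\leq|\lambda|$, and $\bar\mu=\lambda$ only if $\mu=\lambda$. This proves the following lemma, in which orbit sums are taken for the Weyl group of $\sG_1$, and are regarded as functions on $\Sigma$ by translating by a central point of $\Sigma$.

\begin{lemma}\label{lem:casimir}
The function $C_\lambda$ is a linear combination of orbit sums of characters of $D$ of length at most $|\lambda|$. The orbit sum of $\lambda$ has a non-zero coefficient.\qed
\end{lemma}

The dual of $\tilde\sG$ is a product of $d$ copies of the dual of $\tilde H$. A parameter $s$ for $\tilde H(\FF_Q)$ corresponds to $(s,s^q,\dots,s^{q^{d-1}})$, and from now on we identify the two. Suppose that $H\neq G_2$, and let $C=C_\lambda$ for a coroot $\lambda$ of least length. In types $A_1$, $A_2$ and $C_2$, a non-zero weight which is no longer than a short root is either minuscule or a short root. Also, if one of the $d$ components of $\bar\mu$ is a short root, then the others vanish. Hence
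\begin{equation}\label{eq:C}
C(s)=\sum_{i=0}^{d-1}c_i\,m(s)^{q^i}+E(s),\qquad\text{with some }c_i\neq0.
\end{equation}
Here $m$ is the orbit sum of the short roots of the dual of $\tilde H$. The term $E$ is a linear combination of products $\prod_{i\in I}m_i(s)^{q^i}$, where $I\subset\{0,\dots,d-1\}$ and each $m_i$ is a minuscule orbit sum.

\subsection{Counting the parameters}

\begin{proof}[End of the proof of Theorem \ref{thm:finite}]
We use repeatedly that a polynomial of degree $e\geq1$ takes at least $n/e$ values on a set of $n$ elements.

\smallskip
\emph{The case $\tilde H=\GL_2$.}
The induced representation is the $\zeta$-part of the Gelfand--Graev representation. So the relevant $s$ have fixed determinant and arbitrary trace $u\in\FF_Q$. Up to scalars and additive constants, $m=u^2$, and the minuscule orbit sum is $u$. Since $q\geq3$, no integer $2q^i$ is a sum of distinct powers of $q$. By \eqref{eq:C}, the function $C$ is therefore a non-constant polynomial in $u$, of degree at most $2q^{d-1}$. It takes at least $Q/(2q^{d-1})=q/2$ values.

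\smallskip
\emph{The case $\tilde H=\mathrm U_3$.}
The parameters in $\Sigma$ have characteristic polynomials $X^3-uX^2+\delta u^QX-\delta$, with $\delta$ fixed and $u\in\FF_{Q^2}$. Up to scalars and additive constants, $m=u^{1+Q}$, and the minuscule orbit sums are $u$ and $u^Q$. By \eqref{eq:C}, the function $C$ is a non-constant polynomial in $u$ whose exponents are sums of distinct powers $q^i$ with $i<2d$. Its degree is at most $(Q^2-1)/(q-1)$. So it suffices to find more than $(Q^2-1)/2$ relevant parameters.

If $\tilde\rho$ is trivial on the centre of $U$, the induced representation is again the $\zeta$-part of the Gelfand--Graev representation, and all $Q^2$ parameters are relevant.

Suppose not, and let $Z$ be the centre of $\tilde H$. The stabilizer in the torus $\tilde L$ of a non-trivial character of the centre of $U$ is $Z\times\mathrm U_1$. So $\tilde\rho$ is induced from a twist of the Heisenberg--Weil representation of $(Z\times\mathrm U_1)U$. The Weil representation of $\mathrm U_1$ is the sum of all its characters but one. Hence $\tilde\rho|_{\tilde L}$ is a sum of $Q(Q-1)$ distinct characters. Their parameters, which are relevant by \eqref{eq:mackey}, are
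\[(a,\ \delta a^{Q-1},\ a^{-Q}),\]
where $a\in\FF_{Q^2}^\times$ and $a^{Q-1}$ avoids one value. The conjugacy class of this element determines the set $\{a,a^{-Q}\}$. At least $Q-1$ of the permitted $a$ satisfy $a=a^{-Q}$, since for such elements $a^{Q-1}=a^{-2}$. We have thus found at least $\frac12\bigl(Q(Q-1)+Q-1\bigr)=(Q^2-1)/2$ parameters.

For one more, consider the maximal torus of order $Q^3+1$. Of the $Q^2-Q+1$ characters which extend $\zeta$, at most three are not in general position. Let $\sigma$ be the irreducible Deligne--Lusztig representation attached to one in general position. No non-central element of this torus is conjugate into $\tilde P$, so the character of $\sigma|_{\tilde P}$ is supported on $ZU$. Consequently $\langle\sigma,\tilde\rho\rangle_{\tilde P}$ is a positive multiple of $\langle\sigma,\tilde\rho\rangle_U$. As $\dim\sigma>1$ and transvections generate $\SU_3(\FF_Q)$, the representation $\sigma$ is non-trivial on the centre of $U$. On the other hand, $\tilde\rho$ contains every irreducible representation of $U$ with non-trivial central character. So $\sigma$ occurs in $\Ind\tilde\rho$. Its parameter is new, because its eigenvalues lie outside $\FF_{Q^2}$.

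\smallskip
In the two remaining cases we apply Proposition \ref{prop:class} to a constituent of the restriction of $\tilde\rho$ to $\tilde P\cap H$. The stabilizer of $\psi$ in $\tilde L(\FF_Q)$ is the kernel of $\gamma$. For each parabolic subgroup allowed by part (i), this kernel is the product of $\SL_2(\FF_Q)$ and the centre of $\tilde H(\FF_Q)$. Also $\tilde L(\FF_Q)$ maps onto $\mathrm{PGL}_2(\FF_Q)$. By part (ii) and Frobenius reciprocity, $\tilde\rho|_{\tilde L}$ contains every irreducible cuspidal representation of $\tilde L$ on which the centre of $\tilde H$ acts by $\zeta$. By \eqref{eq:mackey}, all their parameters are relevant.

\smallskip
\emph{The case $\tilde H=\GSp_4$.}
The dual group is $\GSp_4$, and $\Sigma$ is given by fixing the similitude $\nu\in\FF_Q^\times$. Write the eigenvalues of $s$ as $x_1,x_2,\nu/x_2,\nu/x_1$, and put
\[v_1=x_1+\nu/x_1,\qquad v_2=x_2+\nu/x_2,\qquad u=v_1+v_2,\qquad w=v_1v_2.\]
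Up to scalars, the orbit sums of the minuscule weights, the short roots and the long roots are $u$, $w$ and $u^2-2w-4\nu$.

Suppose that $\tilde P$ is the stabilizer of a line. The dual of $\tilde L$ is then the Siegel Levi subgroup, so $(x_1,x_2)=(a,a^Q)$ is relevant for every $a\in\FF_{Q^2}\setminus\FF_Q$. On the locus $u=0$, formula \eqref{eq:C} expresses $C$ as a non-constant polynomial in $w$ of degree at most $q^{d-1}$. We count the relevant values of $w$ on this locus. Let $v^Q=-v$, and let $a$ be a root of $X^2-vX+\nu$. Then $a^Q\in\{-a,-\nu/a\}$, so $a\in\FF_{Q^2}$. Provided that $a\notin\FF_Q$, we obtain a relevant parameter with $u=0$ and $w=-v^2$.

If $p=2$, the proviso holds for $Q/2$ elements $v$, and they give distinct $w$. So $C$ takes at least $q/2$ values.

If $p$ is odd, the proviso holds for all $v\neq0$, and also for $v=0$ if $-\nu$ is not a square in $\FF_Q$. This gives $(Q-1)/2$ values of $w$, or $(Q+1)/2$ if $-\nu$ is not a square. So $C$ takes more than $(q-1)/2$ values, except perhaps when $d=1$ and $-\nu$ is a square.

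In that case we also use $C_\lambda$ for a long coroot $\lambda$. By Lemma \ref{lem:casimir}, it is a non-zero multiple of $u^2$ plus an affine function of $(u,w)$. Meanwhile $C$ is an affine function of $(u,w)$ in which $w$ appears. So at most two pairs $(u,w)$ can give the same $W$-orbit, and it suffices to find more than $q-1$ relevant pairs. Each pair arises from at most four values of $a$. There are thus at least $q(q-1)/4$ pairs, which is enough if $q\geq5$. If $q=3$, then $\nu=-1$, and $u=(a+a^3)(1-a^{-4})$ takes all three values in $\FF_3$.

If $\tilde P$ is not the stabilizer of a line, then $p=2$ and $\tilde P$ is the Siegel parabolic subgroup. Now $v_1$ ranges over the $Q/2$ elements $v\in\FF_Q$ for which $X^2+vX+\nu$ is reducible, and $v_2$ ranges independently over the other $Q/2$. By \eqref{eq:C}, $C$ is a polynomial in $(v_1,v_2)$ in which some monomial $(v_1v_2)^{q^i}$ appears. Its degree in each variable is at most $e=(Q-1)/(q-1)<Q/2$. So the coefficient of $v_1^{q^i}$ is non-zero at some permitted $v_2$. For this $v_2$, the function $C$ takes at least $Q/(2e)>(q-1)/2$ values.

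\smallskip
\emph{The case $\tilde H=G_2$.}
The reflection group $W$ preserves a lattice, so it is a Weyl group. The only irreducible Weyl group containing two reflections whose product has order $6$ is that of $G_2$. Hence $W$ preserves the coroot lattice of each absolutely simple factor of $\sG_1$, and acts on it through the Weyl group of that factor. Distinct parameters for $\tilde H$ therefore give distinct $W$-orbits.

The dual of $\tilde L$ is $\GL_2$, and $\operatorname{diag}(a,a^Q)$ is relevant for every $a\in\FF_{Q^2}\setminus\FF_Q$. These elements give at least $Q(Q-1)/12$ parameters, which is enough if $Q\geq7$. For $Q=3$, $4$ and $5$, their orders include $\{4,8\}$, $\{5,15\}$ and $\{3,6,8\}$ respectively, which is again enough.
\end{proof}

\section{Extension to compact open subgroups}

We now pass from finite groups to $G$.

\begin{proposition}\label{prop:local}
Let $K$ be a compact open subgroup of $G$ which fixes $y$ and contains $G_y^+$. Let $\tau$ be an irreducible representation of $K$ which is non-trivial on $G_y^+$ and occurs in a depth-zero irreducible representation of $G$. Then there are a point $x$, a parabolic subgroup $P=LU$ of $\sG_x$ and an irreducible representation $\rho$ of $P$, non-trivial on $U$, with the following property. For each constituent $\sigma$ of $\Ind_P^{\sG_x}\rho$, some irreducible representation of $G$ contains both $\tau$ and the inflation of $\sigma$ to $G_x$.
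\end{proposition}

\begin{proof}
Put
\[X=\{x\in\BB(G):\ \tau^{K\cap G_x^+}\neq0\}.\]
A depth-zero irreducible representation $\pi$ is spanned by its subspaces $\pi^{G_x^+}$. Projecting such a $\pi$ onto $\tau$ shows that $X$ is non-empty. By Proposition \ref{prop:BT}, $X$ is a closed union of facets. It does not contain $y$, because $G_y^+$ is normal in $K$. Let $x$ be a point of $X$ closest to $y$, and choose $z\neq x$ on $[x,y]$ with $x\leq z$. Then $z\notin X$.

Let $P$ and $U$ be the images in $\sG_x$ of $G_z$ and $G_z^+$, and let $R$ be the image of $K\cap G_x$. The group $K\cap G_x$ fixes $[x,y]$, so $R\subset P$. By Lemma \ref{lem:geodesic}, $K\cap G_z^+$ maps onto $U$, so $U\subset R$. Now $\rho_0=\tau^{K\cap G_x^+}$ is a non-zero representation of $R$, and
\[\rho_0^U=\tau^{K\cap G_z^+}=0.\]
Let $\rho$ be any irreducible constituent of $\Ind_R^P\rho_0$. It is non-trivial on $U$.

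Let $\sigma$ be a constituent of $\Ind_P^{\sG_x}\rho$. Let $e_\sigma$ and $e_\tau$ be the idempotents of the Hecke algebra of $G$ attached to $(G_x,\sigma)$ and $(K,\tau)$. Inside $\cInd_K^G\tau$, the $G_x$-translates of the canonical copy of $\tau$ span $\Ind_{K\cap G_x}^{G_x}\tau$. This contains $\Ind_R^{\sG_x}\rho_0$, and hence $\sigma$. Since $e_\sigma$ commutes with $G_x$, it follows that $e_\sigma*e_\tau\neq0$. Every non-zero element of the Hecke algebra acts non-trivially on some irreducible representation \cite[2.20]{BZ}. Such a representation contains both $\sigma$ and $\tau$.
\end{proof}

\begin{theorem}[The gap theorem]\label{thm:main}
Let $J$ be a compact open subgroup of $G$ fixing $y$, and let $\tau$ be an irreducible representation of $J$ which is non-trivial on $J\cap G_y^+$. Suppose that the set $\Pi$ of depth-zero irreducible representations of $G$ containing $\tau$ is non-empty. Then the members of $\Pi$ have at least $q/2$ distinct inertial parameters, and lie in at least $\max(2,q/2)$ Bernstein components.
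\end{theorem}

\begin{proof}
Put $K=JG_y^+$. A member of $\Pi$ contains an irreducible representation of $K$ whose restriction to $J$ contains $\tau$. Replacing $\tau$ by this representation can only shrink $\Pi$, so we may assume that $J=K$.

Take $x$, $P$ and $\rho$ from Proposition \ref{prop:local}. For each constituent $\sigma$ of $\Ind_P^{\sG_x}\rho$, there is a $\pi\in\Pi$ with $\phi(\pi)=\phi(x,\sigma)$ and $r(\pi)=r(\sigma)$. Theorem \ref{thm:finite}, applied with $W=W_G$, gives at least $q/2$ inertial parameters. Hence there are at least $q/2$ components.

It remains to find two components when $q=2$. By Alvis--Curtis duality \cite[Chapters 8, 9]{DM}, the sum of the character of an irreducible $\sigma$ over the unipotent elements of $\sG_x(k)$ equals $(-1)^{r(\sigma)}|\sG_x(k)|_p$ times the dimension of the irreducible representation dual to $\sigma$ under this duality. The corresponding sum for $\Ind_P^{\sG_x}\rho$ is zero, because the unipotent elements of $P$ form a union of cosets of $U$, and $\rho^U=0$. So $r(\pi)$ takes both even and odd values on $\Pi$.
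\end{proof}

\begin{proposition}\label{prop:sharp}
Let $G=\SL_2(F)$ with $q$ odd, or let $G$ be the unramified group $\SU_3(F)$ with $q=2$. Then there are a vertex $y$ and an irreducible representation $\tau$ of the maximal compact subgroup $G_y$, non-trivial on $G_y^+$, such that the irreducible representations containing $\tau$ all have depth zero, and have exactly $\lceil q/2\rceil$ inertial parameters.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be the vertices of a chamber, with $x$ hyperspecial. Let $I$ be the corresponding Iwahori subgroup. Its image in $\sG_x$ is a Borel subgroup $B$, and $G_y^+\subset I$ maps onto the unipotent radical $U$ of $B$. Let $\rho$ be an irreducible representation of $B$ which is non-trivial on $U$, and let $\tau$ be a constituent of $\Ind_I^{G_y}\rho$. Then $\tau$ is non-trivial on $G_y^+$. A representation of $G$ which contains $\tau$ contains $\rho$, and hence contains a constituent of $\Ind_B^{\sG_x}\rho$. In view of Theorem \ref{thm:main}, it is enough to choose $\rho$ so that these constituents have at most $\lceil q/2\rceil$ parameters.

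For $q$ odd, a Gelfand--Graev representation $\Ind_U^{\SL_2(k)}\psi$ has $q+1$ irreducible constituents. For one of the two characters $\zeta$ of the centre $Z$, at most $(q+1)/2$ of them have central character $\zeta$. We take $\rho=\Ind_{ZU}^B(\zeta\boxtimes\psi)$.

For $q=2$, the quotient of $\SU_3(k)$ by its centre is the Frobenius group $(\mathbb Z/3)^2\rtimes Q_8$, where the quaternion group $Q_8$ is the image of both $B$ and $U$. The irreducible representations of this quotient have dimensions $1,1,1,1,2,8$. Those of dimensions $2$ and $8$ are the cuspidal unipotent representation $\theta$ and the Steinberg representation $\mathrm{St}$. Take $\rho$ to be the two-dimensional irreducible representation of $Q_8$. Then $\Ind_B^{\sG_x}\rho=\theta\oplus\mathrm{St}\oplus\mathrm{St}$, and every constituent has trivial parameter.
\end{proof}

\section{Unicity in the tame inertial correspondence}

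Let $\cS$ be a set of inertial parameters. Say that an irreducible representation $\tau$ of a compact open subgroup is \emph{$\cS$-typical} if every irreducible representation of $G$ containing $\tau$ has depth zero and has its inertial parameter in $\cS$.

\begin{theorem}[The unicity of types for tame inertial parameters]\label{thm:inertial}
Suppose that $|\cS|<q/2$; for example, that $|\cS|=1$ and $q\geq3$. Let $J$ be a compact open subgroup fixing $y$, and let $\tau$ be an irreducible representation of $J$.
\begin{enumerate}[(i)]
\item If $\tau$ is $\cS$-typical, then $J$ contains $G_y^+$ and $\tau$ is trivial on $G_y^+$.
\item Suppose that $J\supset G_y$, as is the case if $J$ is maximal compact. Then $\tau$ is $\cS$-typical if and only if it is trivial on $G_y^+$ and $\phi(y,\sigma)\in\cS$ for a constituent $\sigma$ of $\tau|_{G_y}$. In that case $\tau$ is typical for the single parameter $\phi(y,\sigma)$.
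\end{enumerate}
Both statements can fail if $q=2$ and $|\cS|=1$, or if $q$ is odd and $|\cS|=(q+1)/2$.
\end{theorem}

\begin{proof}
Let $\tau$ be $\cS$-typical, and put $K=JG_y^+$. Each constituent $\tau'$ of $\Ind_J^K\tau$ is $\cS$-typical. It occurs in some irreducible representation of $G$, namely in any irreducible quotient of $\cInd_K^G\tau'$. By Theorem \ref{thm:main}, $\tau'$ is trivial on $G_y^+$. So $G_y^+$ lies in the kernel of $\Ind_J^K\tau$, which is contained in the kernel of $\tau$. This proves (i).

If $J\supset G_y$ and $\tau$ is trivial on $G_y^+$, then every irreducible representation containing $\tau$ has depth zero and parameter $\phi(y,\sigma)$. Together with (i), this gives (ii). The last assertion is Proposition \ref{prop:sharp}.
\end{proof}

Thus, for $q\geq3$, only finitely many conjugacy classes of representations of maximal compact subgroups determine a given inertial parameter $\phi$. They are found by decomposing $\Ind_{G_y}^K\sigma$, where $K$ is maximal compact and fixes $y$, and $\phi(y,\sigma)=\phi$. Finally, we record what the gap theorem says about Bernstein components.

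\begin{corollary}\label{cor:bernstein}
Let $\mathfrak S$ be a set of fewer than $\max(2,q/2)$ depth-zero Bernstein components. Let $\tau$ be an irreducible representation of a compact open subgroup $J$, all of whose occurrences in irreducible representations of $G$ lie in $\mathfrak S$. Then, for every point $y$ fixed by $J$, the group $J$ contains $G_y^+$ and $\tau$ is trivial on it.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{thm:inertial}(i), using the bound on the number of components in Theorem \ref{thm:main}.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item Let $\mathfrak S$ be the component of a depth-zero supercuspidal representation $\pi$, and let $J$ be maximal compact. The corollary gives $\tau\subset\pi^{G_y^+}$. By \cite{MP2,Mor}, the points $y$ with $\pi^{G_y^+}\neq0$ form one orbit of vertices, and $\pi^{G_y^+}$ is irreducible under the stabilizer of $y$. This stabilizer normalizes $J$, so $(J,\tau)$ is unique up to conjugacy by Clifford theory. This is the main theorem of \cite{Lat}.
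\item For even $q\geq4$ we have not determined the best constant in Theorem \ref{thm:main}. It lies between $q/2$ and $q$, the upper bound coming from the construction of Proposition \ref{prop:sharp} for $\SL_2$.
\item We count only representations of depth zero. Nothing is claimed about a representation of a compact subgroup which occurs in positive depth alone.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{MP96}

\bibitem[AG]{AG} A.-M. Aubert and L. Guti\'errez Frez, \emph{Typical representations for $\Sp_4(F)$}, arXiv:2406.04196.

\bibitem[ABS]{ABS} H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990).

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).

\bibitem[Bon]{Bon} C. Bonnaf\'e, \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe}, Ast\'erisque \textbf{306} (2006).

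\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES \textbf{41} (1972) and \textbf{60} (1984).

\bibitem[CDT]{CDT} T.-H. Chen, S. DeBacker and C.-C. Tsai, \emph{Langlands parameters for Moy--Prasad types}, arXiv:2509.07780.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[Fu]{Fu} C. Fu, \emph{Depth-zero local Langlands via shtukas in mixed characteristic}, arXiv:2610.16445.

\bibitem[G\'er]{Ger} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977).

\bibitem[Hen]{Hen} G. Henniart, \emph{Sur l'unicit\'e des types pour $\GL_2$}, appendix to a paper of C. Breuil and A. M\'ezard, Duke Math. J. \textbf{115} (2002).

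\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994).

\bibitem[Lan]{Lan} T. Lanard, \emph{Sur les $\ell$-blocs de niveau z\'ero des groupes $p$-adiques}, Compos. Math. \textbf{154} (2018).

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974).

\bibitem[Lat17]{Lat} P. Latham, \emph{The unicity of types for depth-zero supercuspidal representations}, Represent. Theory \textbf{21} (2017), 590--610.

\bibitem[Lat21]{Lat2} P. Latham, \emph{Typical representations, parabolic induction and the inertial local Langlands correspondence}, arXiv:2101.04900.

\bibitem[LN]{LN} P. Latham and M. Nevins, \emph{Typical representations via fixed point sets in Bruhat--Tits buildings}, arXiv:1909.05895.

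\bibitem[MN]{MN} A. K. Mondal and S. Nadimpalli, \emph{On typical representations for depth-zero components of split classical groups}, arXiv:1810.01774.

\bibitem[Mor]{Mor} L. Morris, \emph{Level zero $G$-types}, Compositio Math. \textbf{118} (1999).

\bibitem[MP94]{MP1} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994).

\bibitem[MP96]{MP2} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).

\bibitem[Nad]{Nad} S. Nadimpalli, \emph{Typical representations for level zero Bernstein components of $\GL_n(F)$}, arXiv:1908.03392.

\bibitem[Pa\v{s}]{Pas} V. Pa\v{s}k\={u}nas, \emph{Unicity of types for supercuspidal representations of $\GL_N$}, Proc. London Math. Soc. \textbf{91} (2005).

\bibitem[Ste]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

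\bibitem[Tay]{Tay} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\bibitem[Yam]{Yam} Y. Yamamoto, \emph{On the types for supercuspidal representations of inner forms of $\GL_N$}, arXiv:1909.10748.

\end{thebibliography}

\end{document}
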